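# Ginzburg-Landau Equations for a d-wave Lattice Superconductor: Rigorous Derivation with a Self-Consistent Field, Through Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ginzburg-Landau (GL) equations for a $d_{x^2-y^2}$ superconductor are derived, with error bounds, from the mean-field free energy of a lattice model with nearest-neighbour attraction and on-site repulsion. The magnetic field is determined self-consistently, and the bounds are uniform in the sample size. Every equilibrium state near $T_c$ is shown to vary slowly and to satisfy both GL equations pointwise. The complete first correction to the GL free energy is obtained, including the induced s-wave components and the fourfold anisotropy, with a remainder of order $(1-T/T_c)^4$. For the extended Hubbard model, a sum rule shows that the leading s-wave component induced on a site vanishes at half filling.

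## I. INTRODUCTION

Much of the theory of the mixed state of the cuprates rests on GL theory for a d-wave order parameter. Near a vortex such an order parameter induces an s-wave component [1,2]. This component and fourth-order gradient terms [3] both give the vortex a fourfold symmetry. These effects are smaller than the ordinary GL terms by a factor $1-T/T_c$, so a derivation that accounts for them must be accurate one order beyond GL theory.

Feder and Kallin [4] obtained GL equations for the extended Hubbard (EH) and antiferromagnetic-van Hove (AvH) models by Gor'kov's method [5], keeping selected higher-order terms. Chang *et al.* [6] described the anisotropy by a single four-derivative term. Vagov *et al.* [7] carried out the systematic next-order expansion for a continuum s-wave superconductor. These expansions are formal: slow variation of the solution is assumed, and the remainder is not bounded.

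Rigorous derivations exist for continuum models. Let $\epsilon\sim|1-T/T_c|^{1/2}$.

- Frank, Hainzl, Seiringer and Solovej [8] obtained the GL energy in a prescribed field of zero flux. Their relative error in two dimensions is $\epsilon^{1/3}|\ln\epsilon|^{1/6}$.
- Deuchert, Hainzl and Maier [9] allowed nonzero flux, with relative error $\epsilon^{1/6}$ in three dimensions.
- Frank and Lemm [10] treated d-wave and degenerate pairing for uniform states.
- Frank, Hainzl and Ou Yang [11] recently derived the first GL equation for critical points in zero field, with error $\epsilon^{1/6}$ in $H^{-1}$.

These results stop at leading order, and the magnetic field is prescribed or absent. States are uniform or have a period of fixed size in units of the coherence length. Chenn and Sigal [12] studied the existence of solutions of the Bogoliubov-de Gennes equations in a magnetic field. We know of no earlier proof of the second GL equation, which describes screening, or of the next-order term for inhomogeneous states.

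Both are proved here for lattice models. The free energy is minimized over the gap functions and the magnetic field, in a sample of any size $L\ge1/\epsilon$. Its minimum per site is

$$f_n+\epsilon^4\min\langle\mathcal E_0+\epsilon^2\mathcal E_1\rangle+O(\epsilon^8),$$

where $f_n$ is the normal-state value, $\mathcal E_0$ is the GL density and $\mathcal E_1$ is its first correction. There are two hypotheses: the d-wave channel is the leading instability, and the magnetic stiffness is large enough.

The models are defined in Section II, and $T_c$ is determined in Section III. Section IV proves that equilibrium states vary slowly. The GL equations and the induced s-wave components are derived in Section V. Section VI gives the next order and collects the results in a theorem, which is discussed in Section VII.

## II. THE LATTICE FREE ENERGY

Consider a periodic square lattice with $N=L^2$ sites $r$ and nearest-neighbour vectors $\delta$. The hopping $t(r)$ is real, has finite range and the symmetry of the square, and includes $t(0)=-\mu$. Its Fourier transform is $\xi_k$. The nearest-neighbour attraction is $V_1>0$ and the on-site repulsion is $V_0\ge0$.

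The EH model has $\xi_k=-2t(\cos k_x+\cos k_y)-\mu$. The AvH model has second- and third-neighbour hopping and $V_0=0$. Whenever $V_0=0$, the on-site gap function is omitted.

The magnetic field is described by link phases $A$ and real plaquette fluxes $B_r\equiv(\mathrm{curl}\,A)_r\pmod{2\pi}$, each plaquette being labelled by its lower left corner. The field is uniform within a plaquette. This fixes the Peierls phase $\phi(r,r')$ of the straight segment from $r'$ to $r$, and $h(r,r')=t(r-r')e^{i\phi(r,r')}$.

The singlet gap is a symmetric matrix $\Delta$ with on-site entries $\Delta_0(r)$ and nearest-neighbour entries. As in Refs. [4,8], Hartree, Fock and Zeeman terms are left out. With a bar denoting complex conjugation, put

$$\mathcal H=\begin{pmatrix}h&\Delta\\ \bar\Delta&-\bar h\end{pmatrix},\qquad g(\xi)=-T\ln\Big(2\cosh\frac{\xi}{2T}\Big).$$

Up to a constant, the free energy in an applied flux $H$ per plaquette is

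$$\mathcal F=\frac1{V_1}\sum_{r,\delta}|\Delta(r+\delta,r)|^2-\frac1{V_0}\sum_r|\Delta_0(r)|^2+\mathrm{Tr}\,g(\mathcal H)+\frac K2\sum_r(B_r-H)^2. \tag{2.1}$$

The last term is the Maxwell energy per layer of a stack of identical layers.

Since $g$ is concave, $\mathcal F$ is strictly concave in $\Delta_0$. As always for a repulsive channel, the self-consistent $\Delta_0$ is the maximizer. Let $u$ denote the bond gaps together with $(A,B)$, and put $F(u)=\max_{\Delta_0}\mathcal F$.

An *equilibrium state* is a minimizer of $F$. One exists because $F$ is coercive. It makes $\mathcal F$ stationary in all variables, which gives the gap equations and Ampère's law. Since $|g'|\le\frac12$, the maximizer always obeys $|\Delta_0|\le V_0/2$, and equilibrium bond gaps are at most $V_1/2$. We therefore consider only gaps bounded by a fixed constant.

We work in the regime

$$T=T_c(1-\epsilon^2\tau),\qquad H=\epsilon^2b_0,\qquad|\tau|,|b_0|\le1,\qquad \ell\equiv\epsilon L\ge1, \tag{2.2}$$

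with $\epsilon$ small. Constants $c,C>0$ and $O(\cdot)$ bounds never depend on $\epsilon,\tau,b_0$ or $L$.

The continuum fields live on the torus of side $\ell$, with coordinates $X=(x,y)=\epsilon r$. They are a vector potential $\mathbf a$, whose field $b=\mathrm{curl}\,\mathbf a$ has total flux in $2\pi\mathbb Z$, and charge-2 fields $\psi$ and $\sigma=(\sigma_0,\sigma_s)$. All are periodic up to gauge transformations. We write $\langle\cdot\rangle$ for the spatial average, and

$$\Pi=-i\nabla-2\mathbf a,\qquad \mathcal D=\Pi_y^2-\Pi_x^2 .$$

The *sample* of these fields is the following lattice configuration. The phases $A$ and fluxes $B$ are the integrals of $\mathbf a$ and $b$ over links and plaquettes. The gaps are $\Delta_0(r)=\epsilon\sigma_0(\epsilon r)$ and

$$\Delta(r,r')=\frac\epsilon2(\sigma_s\pm\psi)(X)\,\exp\Big(i\!\int_X^{\epsilon r}\!\mathbf a+i\!\int_X^{\epsilon r'}\!\mathbf a\Big). \tag{2.3}$$

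Here $X$ is the bond centre, and the sign is $+$ on $x$ bonds and $-$ on $y$ bonds.

Given a sequence $R=(R_0,R_1,\dots)$, the fields are called *$R$-regular* if all $j$th covariant derivatives of $\psi$, $\sigma$ and $b$ are bounded by $R_j$.

## III. DETERMINATION OF $T_c$

Let $\int_k$ be the Brillouin-zone average and $\int_{k\omega}=T\sum_\omega\int_k$, with $\omega$ running over Matsubara frequencies. Define

$$G_k=\frac1{i\omega-\xi_k},\qquad\chi(\xi)=\frac{\tanh(\xi/2T)}{2\xi},\qquad\varphi_0=1,\qquad\varphi_{s,d}=\cos k_x\pm\cos k_y .$$

With $G=(i\omega-h)^{-1}$, the block determinant formula gives

$$\mathrm{Tr}\,g(\mathcal H)=2\,\mathrm{tr}\,g(h)-T\sum_\omega\mathrm{tr}\ln(1+G\Delta\bar G\bar\Delta). \tag{3.1}$$

In zero field, the quadratic form of $\mathcal F$ on plane waves in the channels $0,s,d$ is therefore

$$\mathcal M(q)=\mathrm{diag}(-V_0^{-1},V_1^{-1},V_1^{-1})-\Lambda(q),\qquad\Lambda_{ij}(q)=\int_{k\omega}\varphi_i\varphi_j\,G_{k+q/2}\bar G_{k-q/2}. \tag{3.2}$$

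At $q=0$ we have $\Lambda_{ij}=\int_k\varphi_i\varphi_j\chi$, and the d channel decouples. Call the remaining $2\times2$ block $M$, and set

$$U=\frac{V_0}{1+V_0\int_k\chi},\qquad\lambda=U\!\int_k\varphi_s\chi,$$

$$\alpha_d=\frac1{V_1}-\int_k\varphi_d^2\chi,\qquad\alpha_s=\frac1{V_1}-\int_k\varphi_s^2\chi+\lambda\!\int_k\varphi_s\chi,\qquad\alpha_p=\frac1{V_1}-2\!\int_k\chi\sin^2k_x .$$

Maximizing the form $M$ over its on-site argument gives $\sigma_0=-\lambda\sigma_s$ and the value $\alpha_s|\sigma_s|^2$.

The function $\alpha_d(T)$ is strictly increasing. Our first hypothesis is that for some $T_c>0$

$$\alpha_d(T_c)=0,\qquad\alpha_s(T_c)>0,\qquad\alpha_p(T_c)>0. \tag{3.3}$$

The last condition says that the p-wave instability, which the same attraction also drives, has not yet set in. From here on, coefficients are evaluated at $T_c$.

For the EH model, (3.3) holds at $\mu=0$ for all $V_1>0$ and $V_0\ge0$. To see this, put $k_{x,y}=k_1\pm k_2$. The integrals $\int_k\varphi_d^2\chi$, $2\int_k\chi\sin^2k_x$ and $\int_k\varphi_s^2\chi$ become the averages of $4\chi$ against

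$$\sin^2k_1\sin^2k_2,\qquad\sin^2k_1\cos^2k_2,\qquad\cos^2k_1\cos^2k_2 .$$

Since $\chi$ decreases strictly with $|\cos k_1\cos k_2|$, these averages are in strictly decreasing order. The first diverges as $T\to0$, so $T_c$ exists. By continuity, (3.3) also holds on an interval of $\mu$ around half filling.

## IV. BOUNDS ON THE EQUILIBRIUM STATE

### A. Locality

We use the Combes-Thomas estimate [13]: if a matrix has exponentially decaying entries and a bounded inverse, its inverse also decays exponentially, with constants independent of its size.

Let $f$ be $g$, $g'$ or $\chi$. Cauchy's formula expresses $f(\mathcal H)$ through resolvents at a fixed distance from the spectrum. Derivatives of a resolvent are sums of products of its entries. Hence, for Hermitian $\mathcal H$ with bounded entries and fixed range:

**(L)** *Each entry of $f(\mathcal H)$, and each of its derivatives with respect to $T$ and the entries of $\mathcal H$, is bounded by $Ce^{-cD}$. Here $D$ is the diameter of the set of sites involved.*

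The Hessian of $\mathcal F$ in $\Delta_0$ is at most $-2/V_0$, so its inverse decays exponentially too. By the implicit function theorem, the bound (L) extends to first derivatives of the maximizer $\Delta_0$ and to second derivatives of $F$, taken with respect to the other entries of $\mathcal H$.

In particular, changing $\mathcal H$ at distance $D$ changes local quantities by $O(e^{-cD})$. The torus may be replaced by the infinite lattice at a cost $O(e^{-cL})$ per site.

### B. A two-sided bound on the free energy

Collect the four bond gaps at a site into the vector

$$z_r(\delta)=e^{-i\phi(r+\delta,r)}\Delta(r+\delta,r).$$

In an orthonormal basis its components are $s_r=\frac12\sum_\delta z_r(\delta)$, the corresponding d-wave combination $d_r$, and two odd components $p_r$. The symmetry of $\Delta$ gives $z_{r+\delta}(-\delta)=e^{2i\phi(r+\delta,r)}z_r(\delta)$. Therefore

$$|d_{r+\delta}-e^{2i\phi(r+\delta,r)}d_r|\le C\big(|s_r|+|p_r|+|s_{r+\delta}|+|p_{r+\delta}|\big). \tag{4.1}$$

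Define

$$e_r=|s_r|^2+|p_r|^2+|z_r|^4+B_r^2,\qquad E=\sum_re_r,$$

$$Y=\epsilon^2|\tau|\sum_r|z_r|^2+\epsilon^2\Big|b_0\sum_rB_r\Big|+Ne^{-cL}.$$

We show that there is a $K_0$, depending only on the hopping and on $V_0,V_1$, such that for $K\ge K_0$

$$cE-CY\le F(u)-F(0)\le C(E+Y),\qquad\sum_r|\Delta_0(r)|^2\le C(E+Y). \tag{4.2}$$

The condition $K\ge K_0$ is our second hypothesis.

Write $g(\xi)=\tilde g(\xi^2)$. Then $\tilde g'(\xi^2)=-\chi(\xi)/2$, and $\tilde g''(\xi^2)=T\sum_{\omega>0}(\omega^2+\xi^2)^{-2}$ lies between positive constants on the relevant spectra. Let $P$ be $\mathcal H^2$ at $\Delta=0$, and $W=\mathcal H^2-P$. The blocks of $W$ are $\Delta\bar\Delta$, $\bar\Delta\Delta$, $h\Delta-\Delta\bar h$ and the adjoint of the last.

We use Klein's argument, which Ref. [8] applies to the entropy. Expanding in eigenvectors of $P$ and of $P+W$ writes

$$S=\mathrm{Tr}\,[\tilde g(P+W)-\tilde g(P)-\tilde g'(P)W]$$

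as a sum of scalar Taylor remainders weighted by squared overlaps. Thus

$$\mathrm{Tr}\,g(\mathcal H)=2\,\mathrm{tr}\,g(h)-\mathrm{tr}\,\bar\Delta\chi(h)\Delta+S,\qquad c\,\mathrm{Tr}W^2\le S\le C\,\mathrm{Tr}W^2. \tag{4.3}$$

To estimate these terms near a site $r$, choose the gauge in which the phases vanish on all vertical links and on the horizontal line through $r$, within a square of side $L/2$. A phase at distance $D$ is then bounded by a constant times $\sum|B|$ over plaquettes within distance $D+C$. Put

$$\rho_r=\sum_{r'}e^{-c|r-r'|}|B_{r'}|+e^{-cL},\qquad\text{so that}\qquad\sum_r\rho_r^2\le C\sum_rB_r^2+CNe^{-cL}.$$

*First term.* The entry $g(h)(r,r)$ is even in the phases, by complex conjugation. By (L) it differs from its zero-field value by $O(\rho_r^2)$, up to $O(e^{-cL})$.

*Second term.* This is a sum over the columns of $\Delta$. Add to it the first two terms of (2.1). By (L), column $r$ then contributes

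$$(\Delta_0,s_r)^\dagger M(\Delta_0,s_r)+\alpha_p|p_r|^2+O\big((\rho_r+\epsilon^2|\tau|)(|z_r|^2+|\Delta_0|^2)\big). \tag{4.4}$$

*Third term.* The diagonal of $\bar\Delta\Delta$ gives $\mathrm{Tr}W^2\ge\sum_r|z_r|^4$. Conversely, by (4.1), near $r$ the matrix $\Delta$ differs from a uniform d-wave gap by $O(|s|+|p|+|\Delta_0|+|B|)$, summed over nearby sites. A uniform gap commutes with the zero-field hopping matrix. Hence $\mathrm{Tr}W^2\le C(E+\sum|\Delta_0|^2)$.

For the lower bound in (4.2), insert $\Delta_0=-\lambda s_r$. The main part of (4.4) becomes $\alpha_s|s_r|^2+\alpha_p|p_r|^2$. The error $C\rho_r|z_r|^2$ is at most a small multiple of $|z_r|^4$ plus $C\rho_r^2$. The Maxwell energy absorbs all the $\rho_r^2$ terms once $K\ge K_0$.

For the upper bounds, write $f(\Delta_0)=\mathcal F-F(0)$. The three estimates give $|f(\Delta_0)|\le C(E+Y+\|\Delta_0\|^2)$. Since $f+\|\Delta_0\|^2/V_0$ is concave, for $0<\theta<1$

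$$f(\theta\Delta_0)\ge\theta f(\Delta_0)+(1-\theta)f(0)+\theta(1-\theta)\|\Delta_0\|^2/V_0 .$$

A small fixed $\theta$ yields $f(\Delta_0)+c\|\Delta_0\|^2\le C(E+Y)$. At the maximizer we also have $f(\Delta_0)\ge f(0)\ge-C(E+Y)$. This proves (4.2).

Now apply (4.2) with $\tau=b_0=0$ to finitely supported configurations. Let $L\to\infty$, and then let the amplitude tend to zero. The Hessian of $F$ at $u=0$ is found to be comparable to $\sum(|s_r|^2+|p_r|^2+B_r^2)$.

On bond gaps of wavevector $q$, this form has eigenvalues $1$ and $\frac12\big(\sin^2\frac{q_x}2+\sin^2\frac{q_y}2\big)$. Since $\mathcal M_{00}\le-1/V_0$, throughout the zone

$$c|q|^2\le|\det\mathcal M(q)|\le C|q|^2. \tag{4.5}$$

Likewise, the Hessian in $A$ plus the form $\sum(\mathrm{div}A)^2$ has a symbol between $c|q|^2$ and $C|q|^2$.

### C. Local bounds

Let $u$ be an equilibrium state. We show that every square $Q$ of side $1/\epsilon$ satisfies

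$$\sum_{r\in Q}\big(e_r+|\Delta_0(r)|^2\big)\le C\epsilon^2. \tag{4.6}$$

Young's inequality gives $Y\le\theta E+C_\theta N\epsilon^4$ for any $\theta>0$. So $F(u)\le F(0)$ and (4.2) imply

$$E+\|\Delta_0\|^2\le CN\epsilon^4 .$$

With $m=\lceil1/\epsilon\rceil$, this proves (4.6) when $L<14m$.

For larger $L$ we use hole filling [14]. Let $Q_n$ be concentric squares of side $2nm$, and $E_n=\sum_{Q_n}e_r$. When $2(n+6)m\le L$, define two operations.

- **I** multiplies the bond gaps by a cutoff equal to 0 on $Q_{n+1}$ and 1 outside $Q_{n+2}$. It also replaces $B$ in $Q_n$ by a constant, chosen so that the flux through $Q_n$ is unchanged modulo $2\pi$ and lies in $[-\pi,\pi]$.
- **O** multiplies the bond gaps by a cutoff equal to 1 on $Q_{n+3}$ and 0 outside $Q_{n+4}$. It replaces $B$ outside $Q_{n+5}$ by a constant in the same way.

The cutoffs have slope $O(\epsilon)$. Each flux replacement requires changing only links interior to its region, as one sees by solving for them along a spanning tree of the plaquettes.

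The two changes of $\mathcal H$ lie at distance at least $m-C$ from each other. Interpolating linearly in both and using (L) gives

$$F(u)+F(u^{IO})-F(u^I)-F(u^O)=O(n^2m^2e^{-cm}).$$

Since $F(u)\le F(u^I)$, we obtain $F(u^O)\le F(u^{IO})+Cn^2\epsilon^2$.

Both $u^O$ and $u^{IO}$ have $Y\le\theta E+C_\theta n^2\epsilon^2$, and $E(u^O)\ge E_n$. The cutoffs add at most $C\epsilon^2|z_r|^2\le C(|z_r|^4+\epsilon^4)$ to $|s_r|^2+|p_r|^2$, and the constant fluxes contribute $O(\epsilon^2)$. Hence

$$E(u^{IO})\le C(E_{n+5}-E_n)+Cn^2\epsilon^2 .$$

By (4.2), $E_n$ obeys a bound of the same form. Adding $CE_n$ to both sides gives

$$E_n\le\frac C{C+1}E_{n+5}+C'n^2\epsilon^2 .$$

Iterate from $n=1$ until $2(n+6)m>L$. At that point the global bound gives $E_n\le Cn^2\epsilon^2$. The resulting series converges, so $E_1\le C\epsilon^2$.

Finally take $u^O$ with $n=1$. By covering $Q_6$ with smaller squares, it has $E+Y\le C\epsilon^2$, so (4.2) bounds its on-site gap. By (L), this gap agrees with that of $u$ on $Q_1$ up to $O(e^{-cm})$. This proves (4.6).

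### D. Smoothness

Fix a square $Q$ of side about $1/(2\epsilon)$. Extend $B|_Q$ by odd reflection to a periodic box of twice that side, and put $A=\mathrm{curl}^*(-\nabla^2)^{-1}B$. In $Q$ this is a gauge for the given field, with $\mathrm{div}A=0$.

By (4.6) and the Poincaré and Ladyzhenskaya inequalities, the lattice norms obey

$$\|\nabla A\|_2\le C\epsilon,\qquad\|A\|_2\le C,\qquad\|A\|_4\le C\epsilon^{1/2}.$$

Equations (4.1) and (4.6), with $\|Ad\|_2\le\|A\|_4\|d\|_4$, give the same three bounds for $\Delta$.

Regard $w=\epsilon^{-1}(A,\Delta)$ as a function on the grid $\epsilon Q$, extended by zero. Write $\partial=\epsilon^{-1}\nabla$ for difference quotients, and define the grid Sobolev spaces $H^\kappa$ by Fourier transformation. Then $w$ is bounded in $H^1_{\rm loc}$ in the interior of the square, and $|\epsilon w|\le C\epsilon^{1/2}$.

Add the vanishing term $-\nabla\,\mathrm{div}A$ to Ampère's law. Expand the stationarity equations about $A=\Delta=0$, where they have no constant term. By (L), on compact subsets of the square and for any $J$,

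$$\epsilon^{-2}\mathcal Lw=\mathcal K_1(w)+\epsilon^{-1}\mathcal K_2(w,w)+\sum_{3\le n<J}\epsilon^{n-3}\mathcal K_n(w,\dots,w)+O(\epsilon^{J/2-3}). \tag{4.7}$$

Here $\mathcal L$ is the linearization at $T_c$, and $\mathcal K_1$ comes from $T-T_c$. The $\mathcal K_n$ are translation-invariant multilinear maps with exponentially decaying kernels. The applied field drops out, since it couples only to the total flux.

For constant $A$ and $\Delta$, the free energy density is even in $\Delta$. By inversion symmetry it is also even in $A$, so it has no cubic terms. Therefore $\mathcal K_2$ vanishes on constants. Subtracting $w(r)w(r)$ inside its kernel and telescoping turns $\epsilon^{-1}\mathcal K_2(w,w)$ into a bilinear expression in $w$ and $\partial w$, again with an exponentially decaying kernel.

Multiply the gap equations by the adjugate of their matrix symbol. This is a convolution that preserves the form of the right side. By (4.5) and the sentence following it, the new symbol satisfies

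$$c|q|^2|v|\le|\mathcal L(q)v|\le C|q|^2|v| .$$

In particular, $\epsilon^{-2}\mathcal L$ is a sum of terms $\partial_i\partial_j$ composed with exponentially decaying convolutions. Its commutator with a smooth cutoff is therefore of first order.

Suppose that $w$ is bounded in $H^\kappa_{\rm loc}$ for some $\kappa\in\{1,\frac32,2,\dots\}$. Then the right side of (4.7) is bounded in $H^{\kappa-3/2}_{\rm loc}$:

- For $\kappa=1$, use $H^1\subset L^n$ for all finite $n\ge2$, and $H^1\cdot L^2\subset L^{4/3}\subset H^{-1/2}$.
- For $\kappa\ge\frac32$, the space $H^\kappa$ is an algebra and multiplies $H^{\kappa-1}$.
- The remainder is bounded in any given norm once $J$ is large, and the tails of the kernels contribute $O(e^{-c/\epsilon})$.

These Sobolev inequalities hold on the grid uniformly in $\epsilon$. Ellipticity of $\mathcal L$, applied to a cutoff times $w$, now bounds $w$ in $H^{\kappa+1/2}_{\rm loc}$. By induction, all difference quotients of $w$ are bounded in the central half of $Q$.

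It remains to pass to continuum fields. Take a smooth even function $\vartheta(q)$, compactly supported in $(-2\pi,2\pi)$, with $\sum_n\vartheta(q+2\pi n)=1$. The kernel with Fourier transform $\vartheta(q_x)\vartheta(q_y)$ interpolates grid functions. Derivatives of the interpolant are bounded by difference quotients of the same order, because $q/(e^{iq}-1)$ is smooth on the support. Dividing the transform by $\prod_j\sin(q_j/2)/(q_j/2)$ gives an interpolant with prescribed plaquette averages instead.

Apply the second kernel to $\epsilon^{-2}B$ to obtain $b$. Choose $\mathbf a$ with this curl and with the two holonomies of $A$ around the torus. Its sample is then gauge equivalent to $(A,B)$.

On each small patch, use the radial gauge for $\mathbf a$. The transformation from the gauge above has bounded difference quotients, because both potentials do. The same is then true of the values that (2.3) prescribes for $\sigma_0$ at sites and for $\sigma_s\pm\psi$ at bond centres. Interpolate these values patch by patch and sum with a partition of unity.

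We conclude that there is a sequence $R$ such that **every equilibrium state is gauge equivalent to the sample of $R$-regular fields.**

## V. CALCULATION OF THE GINZBURG-LANDAU COEFFICIENTS

### A. Gradient expansion

Give $\psi$, $\sigma$ and $\Pi$ weight 1, and give $b$ and $\tau$ weight 2. The terms of (2.1) that contain $H$ equal $N\epsilon^4K(\frac12b_0^2-b_0\langle b\rangle)$ exactly. Write the rest as a sum of gauge-invariant site densities, sharing each plaquette equally among its corners.

For the sample of regular fields, evaluate the density at $X=\epsilon r$ on the covering plane, in the radial gauge about $X$. Each $\epsilon$-derivative of an entry of $\mathcal H$ at $r+r'$ is bounded by a polynomial in $|r'|$. By (L), the density is thus a smooth function of $\epsilon$ with uniformly bounded derivatives.

In this gauge, the derivatives of $\mathbf a$ at $X$ are derivatives of $b$, and those of $\psi$ and $\sigma$ are symmetrized covariant derivatives. The $j$th Taylor coefficient is therefore a gauge-invariant polynomial $P_j$ of weight $j$.

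Each $P_j$ is invariant under complex conjugation and under the point group, with $\psi$ transforming as $x^2-y^2$. Gauge invariance and rotation by $\pi$ exclude odd $j$. By the Euler-Maclaurin formula, grid averages of $P_j$ equal continuum averages to all orders. So for even $n$,

$$\frac{\mathcal F}N=\epsilon^4K\big(\tfrac12b_0^2-b_0\langle b\rangle\big)+\sum_{j\le n}\epsilon^j\langle P_j\rangle+O(\epsilon^{n+2}). \tag{5.1}$$

Let $\mathcal Q_n$ be the variational derivative of $\sum_{j\le n}\epsilon^j\int P_j$ with respect to $(\psi,\sigma,\mathbf a)$. The same Taylor argument applies to the derivative of $\mathcal F$ along a regular variation $v$ supported in a patch. By (L), distant sites contribute an exponentially small total. At equilibrium that derivative vanishes, so

$$\int v\cdot\mathcal Q_n=O(\epsilon^{n+2}).$$

All derivatives of $\mathcal Q_n$ are bounded, so we may take $v=\zeta^2\mathcal Q_n$ with a cutoff $\zeta$. This gives $\|\zeta\mathcal Q_n\|_2^2=O(\epsilon^{n+2})$. By the Gagliardo-Nirenberg inequality, every derivative of $\mathcal Q_n$ is $O(\epsilon^{n/4})$ pointwise. Apply this at order $4n+8$ and use $\mathcal Q_{4n+8}-\mathcal Q_n=O(\epsilon^{n+2})$. The result is

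$$\mathcal Q_n=O(\epsilon^{n+2})\quad\text{pointwise, with all derivatives.} \tag{5.2}$$

### B. The GL equations

By symmetry, the kernel (3.2) has the expansions

$$\mathcal M_{dd}=\alpha_d+\gamma q^2+\gamma_+q^4+\gamma_-(q_y^2-q_x^2)^2+O(q^6),$$

$$\mathcal M_{id}=\nu_i(q_y^2-q_x^2)+O(q^4),\qquad i=0,s. \tag{5.3}$$

Expanding $G_{k+q/2}\bar G_{k-q/2}$ and integrating by parts gives $\gamma=\gamma_{dd}$ and $\nu_i=-\gamma_{id}$, where

$$\gamma_{ij}=\frac12\int_{k\omega}\varphi_i\varphi_j|\partial_{k_x}G|^2-\frac18\int_{k\omega}|G|^2\,\partial_{k_x}^2(\varphi_i\varphi_j). \tag{5.4}$$

The terms containing $\tau$ alone sum to the normal-state value $f_n=2\int_kg(\xi_k)$. Apart from such a term, $P_2=\sigma^\dagger M\sigma$.

At weight 4, the terms without $\sigma$ combine with the applied-field term to give

$$\mathcal E_0=-\alpha\tau|\psi|^2+\beta|\psi|^4+\gamma|\Pi\psi|^2+\tfrac12K(b-b_0)^2+\tfrac12K_nb^2. \tag{5.5}$$

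Here $\alpha=T_c\,\partial_T\alpha_d>0$ and $\beta=\frac12\int_{k\omega}\varphi_d^4|G|^4>0$. The constant $K_n$ is the orbital response of the normal state, given in the Appendix. The Hessian bounds of Section IV B show that $\gamma>0$ and $K+K_n>0$.

After integration by parts, a weight-4 term linear in $\sigma$ is $\bar\sigma$ times an invariant expression of weight 3 in $\psi$, plus its conjugate. The candidates are $\tau\psi$, $|\psi|^2\psi$, $b\psi$ and $\Pi_i\Pi_j\psi$. Only $\mathcal D\psi$ is invariant under the point group, so by (5.3) the term is $2\,\mathrm{Re}\,\sigma^\dagger\nu\,\mathcal D\psi$.

The matrix $M$ is invertible by (3.3). Equation (5.2) with $n=2$ therefore gives $\sigma=O(\epsilon^2)$. With $n=4$ it gives

$$\sigma=-\epsilon^2M^{-1}\nu\,\mathcal D\psi+O(\epsilon^4), \tag{5.6}$$

together with both GL equations:

$$\gamma\Pi^2\psi-\alpha\tau\psi+2\beta|\psi|^2\psi=O(\epsilon^2),$$

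$$(K+K_n)(\partial_yb,-\partial_xb)=4\gamma\,\mathrm{Re}\,\bar\psi\Pi\psi+O(\epsilon^2). \tag{5.7}$$

### C. Extended Hubbard model

The s-wave gap of Ref. [4] is the average over the four bonds at a site, namely $s_r/2$. Expanding (2.3) about the site gives $s_r=\epsilon\sigma_s+\frac1{16}\epsilon^3\mathcal D\psi+O(\epsilon^5)$. Hence

$$(\Delta_0,s_r)=-\epsilon^3M^{-1}\tilde\nu\,\mathcal D\psi+O(\epsilon^5),\qquad\tilde\nu_i=\nu_i-\tfrac1{16}M_{is}. \tag{5.8}$$

For the EH model the two components of $\tilde\nu$ are related, by a finite-$q$ analogue of Zhang's constraint on s-wave pairing [15]. Let subscripts $\pm$ on $\xi$, $G$ and the Fermi function $n$ denote the momenta $k\pm q/2$. Put $c_\pm=\frac12(\cos\frac{q_x}2\pm\cos\frac{q_y}2)$. Then

$$(\xi_++\xi_-)\,T\sum_\omega G_+\bar G_-=1-n_+-n_-,\qquad\xi_++\xi_-=-4t(c_+\varphi_s+c_-\varphi_d)-2\mu .$$

Multiply the first identity by $\varphi_j$ and integrate over $k$:

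$$2t(c_+\Lambda_{sj}+c_-\Lambda_{dj})+\mu\Lambda_{0j}=c_\pm\int_k\varphi_s\,n(\xi_k),$$

with $+$ for $j=s$ and $-$ for $j=d$.

Take the first of these at $q=0$ and the second at order $q^2$. Use $c_-=(q_y^2-q_x^2)/16+O(q^4)$ and $\Lambda_{dd}(0)=1/V_1$. Eliminating the integral on the right gives the exact sum rule

$$2t\,\tilde\nu_s+\mu\,\tilde\nu_0=0. \tag{5.9}$$

At $\mu=0$ this says $\tilde\nu_s=0$. The shift $k\to k+(\pi,\pi)$ shows that $\nu_0=M_{0s}=0$ there as well. **At half filling, both $\Delta_0$ and $s_r$ are $O(\epsilon^5)$ everywhere, including in vortex cores, for all couplings.**

The mixed-gradient coefficient of Ref. [4] corresponds to the first term of (5.4) alone. At half filling that term gives $t^2\int_{k\omega}(\sin^2k_x-\sin^2k_y)^2|G|^4>0$, and so predicts an s-wave component of order $\epsilon^3$. The second term of (5.4) and the shift in (5.8) cancel it exactly.

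## VI. EXTENSION OF THE GL EQUATIONS

We now list the terms of weight 6 without $\sigma$, modulo total derivatives. Those containing $\tau$ are temperature derivatives of lower-order terms. The others fall into four groups.

- Without $\psi$, the only invariant is $|\nabla b|^2$.
- Since $[\Pi_x,\Pi_y]=2ib$, the terms quadratic in $\psi$ are combinations of $\bar\psi\,\Pi_i\Pi_j\Pi_k\Pi_l\psi$. Axial reflections leave eight such words, and $x\leftrightarrow y$ pairs them into four. The four invariants used below are independent, by (5.3) and the Appendix, so they form a basis.
- The quartic terms reduce to $|\psi|^2|\Pi\psi|^2$ and $\mathrm{Re}\,\bar\psi^2(\Pi\psi)^2$. The latter may be exchanged for $(\nabla|\psi|^2)^2$.
- The only sextic term is $|\psi|^6$.

With primes denoting $\partial_T$, define

$$\begin{aligned}\mathcal E_1={}&\Gamma|\mathcal D\psi|^2+\gamma_+|\Pi^2\psi|^2+\eta_1|\psi|^2|\Pi\psi|^2+\eta_2(\nabla|\psi|^2)^2+\eta_3|\psi|^6\\&+\eta_4b^2|\psi|^2+\eta_5\,b\,\mathrm{Im}\big(\overline{\Pi_x\psi}\,\Pi_y\psi\big)+\eta_6|\nabla b|^2\\&+\tfrac12\tau^2T_c^2\alpha_d''|\psi|^2-\tau T_c\big(\beta'|\psi|^4+\gamma'|\Pi\psi|^2+\tfrac12K_n'b^2\big).\end{aligned} \tag{6.1}$$

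The $\eta_i$ are given in the Appendix. The weight-6 terms without $\sigma$ are (6.1) with $\gamma_-$ in place of $\Gamma$.

When $\sigma$ obeys (5.6), the terms $\epsilon^2\sigma^\dagger M\sigma+2\epsilon^4\,\mathrm{Re}\,\sigma^\dagger\nu\,\mathcal D\psi$ contribute $-\epsilon^6\nu^TM^{-1}\nu\,|\mathcal D\psi|^2$. All other terms containing $\sigma$ are $O(\epsilon^8)$. Hence

$$\frac{\mathcal F}N=f_n+\epsilon^4\langle\mathcal E_0+\epsilon^2\mathcal E_1\rangle+O(\epsilon^8), \tag{6.2}$$

with

$$\Gamma=\gamma_--\frac{(\nu_s-\lambda\nu_0)^2}{\alpha_s}+U\nu_0^2. \tag{6.3}$$

Likewise, inserting (5.6) into (5.2) with $n=6$ shows that the variational derivatives of $\int(\mathcal E_0+\epsilon^2\mathcal E_1)$ are $O(\epsilon^4)$ at equilibrium.

Equation (6.2), applied to an equilibrium state, bounds $\min F$ from below. For the upper bound, take any regular pair $(\psi,\mathbf a)$, put $\sigma=-\epsilon^2M^{-1}\nu\,\mathcal D\psi$, and form the sample. The Taylor and symmetry arguments of Section V give

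$$\frac{\partial\mathcal F}{\partial\bar\Delta_0(r)}=\epsilon(M\sigma)_0+\epsilon^3\nu_0\mathcal D\psi+O(\epsilon^5)=O(\epsilon^5).$$

By strict concavity, $0\le F-\mathcal F\le V_0\sum_r|\partial\mathcal F/\partial\bar\Delta_0|^2=O(N\epsilon^{10})$. So (6.2) also holds for $F$ on this trial state.

The two bounds match when the minimum is taken over $R$-regular pairs. That set is compact modulo gauge transformations. Some such restriction is needed, because the truncated functional need not be bounded below.

To remove the restriction order by order, fix $\ell$ and let $L\to\infty$ with $\epsilon=\ell/L$. Every smooth pair is an admissible trial state. Comparing the terms of order $\epsilon^4$ shows that the infimum $e_0$ of $\langle\mathcal E_0\rangle$ over all smooth pairs is attained among the $R$-regular ones.

Let $e_1$ be the infimum of $\langle\mathcal E_1\rangle$ over the smooth minimizers of $\langle\mathcal E_0\rangle$. Using these minimizers as trial states gives

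$$\limsup\,\epsilon^{-6}\big(\min F/N-f_n-\epsilon^4e_0\big)\le e_1 .$$

At equilibrium, (6.2) shows that the same quantity is at least $\langle\mathcal E_1\rangle-O(\epsilon^2)$. By compactness, equilibrium fields have limit points, and these minimize $\langle\mathcal E_0\rangle$. The limit therefore equals $e_1$. We have proved the following.

**Theorem.** *Assume (3.3) and $K\ge K_0$. There are $\epsilon_0>0$ and a sequence $R$, depending only on the hopping and on $V_0,V_1,K$, such that the following hold in the regime (2.2) for $\epsilon\le\epsilon_0$.*

*(i) Every equilibrium state is gauge equivalent to the sample of $R$-regular fields $(\psi,\sigma,\mathbf a)$.*

*(ii) These fields satisfy (5.6) and (5.7). They also satisfy the Euler-Lagrange equations of $\mathcal E_0+\epsilon^2\mathcal E_1$ up to $O(\epsilon^4)$. All these estimates are pointwise and hold with all derivatives.*

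*(iii) Uniformly in $L$,*

$$\frac{\min F}N=f_n+\epsilon^4\min_{R\text{-regular}}\langle\mathcal E_0+\epsilon^2\mathcal E_1\rangle+O(\epsilon^8)=f_n+\epsilon^4e_0+O(\epsilon^6).$$

*(iv) At fixed $\ell,\tau,b_0$,*

$$\frac{\min F}N=f_n+\epsilon^4e_0+\epsilon^6e_1+o(\epsilon^6).$$

*Every limit point of equilibrium fields minimizes $\langle\mathcal E_1\rangle$ among the minimizers of the GL energy.*

The Meissner effect follows. For $\tau>0$ put $\varrho=\alpha\tau/2\beta$ and

$$Z=\big\langle\gamma|\Pi\psi|^2+\beta(|\psi|^2-\varrho)^2+\tfrac12(K+K_n)b^2\big\rangle,\qquad k_*=\min\big\{2\gamma,\sqrt{2\beta(K+K_n)}\big\}.$$

The Bogomolny bound $\langle|\Pi\psi|^2\rangle\ge2|\langle b|\psi|^2\rangle|$ and Young's inequality give $k_*\varrho\,|\langle b\rangle|\le Z$. Comparing an equilibrium state with the pair $\psi=\sqrt\varrho$, $\mathbf a=0$ gives $Z\le Kb_0\langle b\rangle+O(\epsilon^2)$.

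Hence, for fixed $\tau>0$ and $|b_0|<k_*\varrho/K$, every equilibrium state has $\langle b^2\rangle=O(\epsilon^2)$. The applied field is expelled, however large the sample.

## VII. SUMMARY AND DISCUSSION

The coupled GL equations and their first correction have been derived from a lattice mean-field theory without any assumption on the form of the equilibrium state. The bounds allow arbitrarily many vortices and survive the limit $L\to\infty$. The relative error $\epsilon^2$ of the GL energy cannot be improved whenever $e_1\ne0$.

The only term of (6.1) that is not rotationally invariant is $\Gamma|\mathcal D\psi|^2$. Its coefficient (6.3) contains the competition between the gradient term and the bond s-wave component found in Ref. [4]. It also contains the term $U\nu_0^2$, whose sign is opposite to that of the bond s-wave term. This term arises because $\mathcal D\psi$ drives the on-site gap directly, and it is lost if $\Delta_0$ is tied to the bond s-wave gap by the ratio found for uniform states.

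How $\Gamma$ is divided between gradient and s-wave parts depends on whether the s-wave field is centred on bonds or on sites. The total does not.

The results have the following limits.

- They concern the mean-field functional (2.1), and do not contain the continuum results of Refs. [8-11] as special cases.
- Hypothesis (3.3) is proved here for the EH model near half filling. Elsewhere, including in the AvH model, it amounts to the signs of $\alpha_s$ and $\alpha_p$, which we have not evaluated.
- We give no numerical values for $K_0$ or $\epsilon_0$. A lower bound on $K$ is natural, since without Maxwell energy the half-filled band generates flux spontaneously [16].
- The shape of the vortex lattice is reduced to the continuum problem in part (iv) of the theorem. That problem is not solved here.

## APPENDIX: REMAINING COEFFICIENTS

The polynomials $P_j$ do not depend on the configuration. Their coefficients can therefore be read off by inserting plane waves into (3.1), with $\sigma=0$ and the factors of $\epsilon$ absorbed into amplitudes and wavevectors.

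In zero field, a constant $\psi$ gives

$$\eta_3=-\frac13\int_{k\omega}\varphi_d^6|G|^6 .$$

For $\psi=\psi_1e^{iq\cdot r}+\psi_2e^{-iq\cdot r}$, the coefficients of $|\psi_1|^4$ and $|\psi_1\psi_2|^2$ give

$$\frac12\int_{k\omega}\varphi_d^4(k)\,G_{k+q/2}^2\bar G_{k-q/2}^2=\beta+\eta_1q^2+O(q^4),$$

$$\frac12\int_{k\omega}\varphi_d^2(k+\tfrac q2)\,\varphi_d^2(k-\tfrac q2)\,G_k^2\,\bar G_{k+q}\bar G_{k-q}=\beta+2\eta_2q^2+O(q^4).$$

For the field-dependent terms, take $\mathbf a=(0,a_0\cos qx)$ and $H=0$, and expand the free energy per site of the sample. Each Taylor coefficient is a convergent one-loop integral. Comparison with (5.5) and (6.1) identifies them as follows.

| $\psi$ | Monomial | Its coefficient in $\mathcal F/N$ |
|---|---|---|
| $0$ | $a_0^2q^2$ | $(K+K_n)/4$ |
| $0$ | $a_0^2q^4$ | $\eta_6/2$ |
| $\psi_0$ | $\psi_0^2a_0^2q^2$ | $\eta_4/2$ |
| $\psi_0e^{iq'y}\cos(qx/2)$ | $\psi_0^2a_0q'q^2$ | $\eta_5/8-(\gamma_+-\gamma_-)/2$ |

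Together with (5.3), these relations determine every coefficient in $\mathcal E_0$ and $\mathcal E_1$.
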